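\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\teq}{\mathrm{eq}}
\newcommand{\tneq}{\mathrm{neq}}
\newcommand{\tgeq}{\mathrm{geq}}
\newcommand{\spn}{\operatorname{span}}

\title{Model Checking and Synthesis for One-Counter Automata\\ with Parameterised Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-counter automaton with parameterised updates can add unknown natural
numbers to its counter and subtract them from it. We settle two verification
problems for this model. First, model checking flat Freeze LTL is
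NEXPTIME-complete, and hence no harder than reachability. Decidability was
previously known only in the absence of parameterised updates. Second,
parameter synthesis is undecidable, already for safety properties, equality
tests, and two parameters in updates. This refutes a published decidability
theorem. The number two is optimal: with one parameter in updates, synthesis
is decidable. The upper bound rests on a new small-model theorem for
existential Presburger arithmetic with divisibility, in which the exponent
depends only on the number of variables that occur in divisors.
\end{abstract}

\section{Introduction}

A one-counter automaton with parameters describes a family of systems, one
for each assignment of natural numbers to the parameters. A parameter may be
compared with the counter (a \emph{parameterised test}), or added to or
subtracted from it (a \emph{parameterised update}). Given a temporal formula
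that describes bad behaviour, \emph{model checking} asks whether some member
of the family has a bad computation, and \emph{synthesis} asks whether some
member has none.

As an example, take an automaton that starts at zero, repeatedly adds $x$,
repeatedly adds $x+1$, and enters an error state if the counter then equals
$z$. The error is reachable exactly when
\begin{equation}\label{eq:intro}
\exists z_1,z_2\geq 0\;\bigl(x\mid z_1\ \wedge\ x+1\mid z_2\ \wedge\ z_1+z_2=z\bigr).
\end{equation}
This is a formula of existential Presburger arithmetic with divisibility,
which is decidable~\cite{Bel,Lip}. Two features of it matter here. The
auxiliary variables $z_1,z_2$ never occur in a divisor. And for $x\geq1$ the
negation of~\eqref{eq:intro} implies the nonlinear upper bound $z<x^2$. The
first feature leads to our algorithm for model checking and the second to the
undecidability of synthesis.

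Our starting point is the work of Lechner, Mayr, Ouaknine, Pouly and
Worrell~\cite{LMOPW}. Answering a question of Demri and Sangnier~\cite{DS},
they showed that model checking flat Freeze LTL on one-counter automata is
decidable, by analysing parameterised equality and disequality tests. Bollig,
Quaas and Sangnier~\cite{BQS} then proved NEXPTIME-completeness. Neither paper
allows parameterised updates. For automata with such updates and equality
tests, Haase \emph{et al.}~\cite{HKOW} showed that reachability is
inter-reducible with existential Presburger arithmetic with divisibility. That
theory was then believed to be in NP, and a single-exponential bound for LTL
model checking was derived on this basis~\cite{GHOW}. The theory is in fact
NEXPTIME-complete~\cite{LOW,BCP}, so the argument only gives 2NEXPTIME.

We show that the second exponential can be avoided. Model checking flat Freeze
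LTL is NEXPTIME-complete even with parameterised updates and parameterised
equality, disequality and lower-bound tests (Theorem~\ref{th:mc}). The
difficulty is that the product of an automaton with a formula gives rise to
exponentially many auxiliary variables. The small-model theorem of~\cite{LOW}
bounds the bit length of a solution of $\Phi$ by $|\Phi|^{\mathrm{poly}(n)}$,
where $n$ counts all variables. We prove a bound $|\Phi|^{\mathrm{poly}(k)}$,
where $k$ counts only the variables that occur in divisors
(Theorem~\ref{th:small}). It also follows that reachability in the model
of~\cite{HKOW} is in NP for every fixed number of update parameters.

The synthesis problem was left open in~\cite{GHOW}. Lechner~\cite{Lec} reduced
it to a fragment of arithmetic that was later seen to be undecidable. P\'erez
and Raha~\cite{PR} revised the reduction and concluded that safety synthesis
is in 2NEXPTIME. We prove that it is undecidable, even when only two
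parameters occur in updates (Theorem~\ref{th:undec}). If at most one parameter
occurs in updates, then synthesis is decidable, however many occur in tests
(Theorem~\ref{th:one}).

Several ingredients come from earlier work. Our normal form for paths refines
that of~\cite{LMOPW}. The way we solve divisibility constraints prime by prime
is due to Lipshitz~\cite{Lip}, and D\'efossez \emph{et al.}~\cite{DHMP}
observed that the cost of doing so is governed by a number of blocks of
variables. The new step is to show that $k+1$ blocks suffice and that they can
be found with small coefficients. For $k=1$, a polynomial bound on solutions
follows from work of Mansutti and Starchak~\cite{MS}. Recovering a product
from congruences and a size bound is a familiar device; see, e.g.,
\cite{BCP,Gam}. Upper-bound tests, which lead to the simple programs of Ibarra
\emph{et al.}~\cite{IJTW}, are not considered in this paper.

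\section{Preliminaries}

\subsection{One-Counter Automata with Parameterised Updates and Tests}

A \emph{one-counter automaton} (1-CA) $\cC$ consists of a finite directed
multigraph with states $V$ and edges $E$, a finite set of parameters, and a
label for each edge. A label is either an \emph{update} $\add(a)$, $\add(x)$
or $\add(-x)$, with $a\in\Z$ and $x$ a parameter, or a \emph{test} $\teq(b)$,
$\tneq(b)$ or $\tgeq(b)$, with $b$ a natural number or a parameter. Constants
are written in binary. Parameters that occur in updates are \emph{update
parameters}, and the others are \emph{test parameters}.

A \emph{valuation} assigns a natural number to each parameter. A
\emph{configuration} is a pair $(v,c)\in V\times\N$. Under a valuation, an
update changes the counter $c$ by the indicated amount and can be taken if the
result is nonnegative. The three tests leave $c$ unchanged and can be taken if
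$c=b$, $c\neq b$ and $c\geq b$ respectively. A path is \emph{valid} from a
configuration if its edges can be taken in turn, and it then determines a
\emph{computation}. The \emph{weight} of a path is the sum of its updates. It
is a linear polynomial in the update parameters, and it becomes an integer
once a valuation is fixed. A path is \emph{equality-free} if it contains no
test $\teq(b)$. Every automaton comes with an initial configuration. The
\emph{reachability problem} asks whether, under some valuation, a computation
leads from it to a given configuration.

\subsection{Model Checking and Synthesis for Flat Freeze LTL}

Freeze LTL has the syntax
\[
\varphi::= v\ \mid\ {\uparrow_r}\ \mid\ \neg\varphi\ \mid\ \varphi\wedge\varphi\ \mid\
\mathsf{X}\varphi\ \mid\ \varphi\mathbin{\mathsf U}\varphi\ \mid\ {\downarrow_r}\varphi ,
\]
where $v$ is a state and $r$ a register, and is interpreted over infinite
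computations. The formula ${\downarrow_r}\varphi$ stores the current counter
value in $r$ and evaluates $\varphi$. The atom $\uparrow_r$ holds if the
counter equals the content of $r$. The remaining constructs are those of LTL.
In a \emph{sentence} every $\uparrow_r$ is bound by some $\downarrow_r$. A
sentence is \emph{flat} if no binder occurs in the left argument of an until
that is under an even number of negations, or in the right argument of an
until that is under an odd number. In particular, LTL formulas are flat.

Given a 1-CA and a flat sentence $\varphi$, call a valuation \emph{safe} if no
infinite computation from the initial configuration satisfies $\varphi$. The
\emph{model checking problem} asks whether some valuation is unsafe. The
\emph{synthesis problem} asks whether some valuation is safe. \emph{Safety
synthesis} is the case in which $\varphi$ says that a given state is
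eventually visited.

If a 1-CA has a set of final states, an infinite computation from the initial
configuration is \emph{accepting} if it visits a final state infinitely often.
The next lemma is the reduction of~\cite[Theorem~15]{DS}. We recall the
argument to make clear that it is independent of the updates.

\begin{lem}[Removing registers]\label{lem:product}
From a 1-CA $\cC$ and a flat sentence $\varphi$ one can compute in exponential
time a 1-CA $\cC'$ with final states, with additional test parameters, and
with no new updates except $\add(0)$, such that a valuation of $\cC$ is unsafe
if and only if it extends to a valuation under which $\cC'$ has an accepting
computation.
\end{lem}

\begin{proof}
Put $\varphi$ in negation normal form and give each binder its own register.
Read ${\downarrow_r}\psi$ as $\exists r\,({\uparrow_r}\wedge\psi)$. The
quantifier can be moved out of conjunctions, disjunctions, $\mathsf X$, the
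right argument of an until, and the left argument of its dual. By flatness,
all quantifiers can thus be moved to the front. They become the new
parameters. What remains is an LTL formula over the atoms $v$ and
$\uparrow_r$. Take the product of $\cC$ with a B\"uchi automaton for this
formula, evaluating the atoms $\uparrow_r$ before each step by tests $\teq(r)$
and $\tneq(r)$.
\end{proof}

\subsection{Presburger Arithmetic with Divisibility}

A \emph{system} $\Phi$ is a conjunction of inequalities $s\geq0$ and
divisibilities $f\mid g$, where $s,f,g$ are linear polynomials with integer
coefficients. Variables range over $\Z$, and $|\Phi|\geq 2$ is the length of
$\Phi$ with coefficients in binary. We call $f$ a \emph{divisor} and $g$ a
\emph{dividend}. A \emph{divisor variable} is a variable that occurs in some
divisor.

\emph{One-parametric Presburger arithmetic} is first-order logic over
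$\langle\Z,0,1,+,<\rangle$ extended by the function $y\mapsto ty$, where $t$
is a distinguished variable that is never quantified. It is decidable whether
a formula with no other free variable holds for some $t\in\N$~\cite{BGW,MS}.

\section{Folded Paths and Their Encoding}\label{sec:paths}

This section describes the computations of a 1-CA by systems whose divisor
variables are update parameters. We first compress finite computations
(Lemma~\ref{lem:nf}), using the idea from~\cite{LMOPW} of moving iterations
from one cycle to another. The bound in that paper depends on the number of
simple cycles, which can be doubly exponential after Lemma~\ref{lem:product}.
We also move iterations between different cycles of equal weight, so that only
the number of weights matters. We then encode compressed computations
(Lemma~\ref{lem:shape}) and pass to infinite ones (Lemma~\ref{lem:lasso}).

Let $n=|V|+|E|$ and fix a valuation. A \emph{folded path} is a word of edges
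and \emph{cycle symbols} $\underline{\omega^\ell}$, where $\ell\geq1$ and
$\omega$ is an equality-free cycle of nonzero weight and length at most $|V|$.
Its \emph{unfolding}, which must be a path, replaces $\underline{\omega^\ell}$
by $\ell$ copies of $\omega$. Its \emph{shape} is obtained by forgetting the
exponents. Let $\Omega\subseteq\Z$ be the set of weights of paths of length at
most $|V|$, including the empty path.

\begin{lem}[Short folded paths]\label{lem:nf}
If there is a computation between two configurations, then there is one that
follows the unfolding of a folded path with at most $6n^4|\Omega|^2$ symbols.
\end{lem}

\begin{proof}
Consider the finitely many folded paths whose unfolding is a shortest such
computation. Charge $2$ for an edge symbol and $1$ for a cycle symbol, and keep
the folded paths of least cost. Among these choose one that minimises the
potential $\sum_i\pm\,i\,\ell_i$, where $i$ ranges over the positions of cycle
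symbols, $\ell_i$ is the exponent, and the sign is that of the weight of the
cycle. No configuration is repeated in a shortest computation. Hence each
equality test is taken at most once, and no factor is a cycle of weight zero.
There are no $|V|$ consecutive edge symbols without an equality test, since
folding a cycle among them would lower the cost.

Call a configuration \emph{critical} if its counter value is $b\pm p$, where
$p\in\Omega$ and $b$ is the value in some disequality test. There are at most
$2n^2|\Omega|$ critical configurations. Classify cycle symbols by the length
and weight of their cycle, and consider a factor
$\underline{\omega^\ell}\,\rho\,\underline{\theta^{\ell'}}$ whose two outer
symbols are in the same class, with weight $w$. We claim that $\rho$ contains
an equality test or that the computation along $\rho$, endpoints included,
contains a critical configuration.

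Suppose not. If $w>0$, replace the exponents by $\ell+1$ and $\ell'-1$. The
new iteration of $\omega$ is the preceding one raised by $w$, the computation
along $\rho$ is raised by $w$, and all other transitions occurred before.
Nonnegativity and lower-bound tests are preserved by raising. Every new
counter value differs by an element of $\Omega$ from an old value along
$\rho$, so no disequality test fails. If $w<0$, use the exponents $\ell-1$ and
$\ell'+1$. Now the computation along $\rho$ is raised by $-w$, the new
iteration of $\theta$ is the following one raised by $-w$, and the same
reasoning applies. In both cases we obtain a computation with the same length
and endpoints. Either an exponent has become zero, and deleting its symbol
lowers the cost, or the potential has decreased. This proves the claim.

The stretches between successive symbols of one class are disjoint. So each of
the at most $n|\Omega|$ classes has at most $1+n+2n^2|\Omega|$ symbols, and
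there are at most $4n^3|\Omega|^2$ cycle symbols in all. The total number of
symbols is at most $n(4n^3|\Omega|^2+n+1)\leq 6n^4|\Omega|^2$.
\end{proof}

\begin{lem}[Encoding a shape]\label{lem:shape}
Given a shape, one can compute in polynomial time an existential formula that
holds of a valuation and two counter values if and only if some folded path of
this shape is valid from the first value and ends with the second. The formula
is built with $\wedge$ and $\vee$ from inequalities and divisibilities, and
its divisor variables are update parameters.
\end{lem}

\begin{proof}
Introduce a nonnegative variable for the counter value between any two
symbols. An edge gives linear conditions. Consider a cycle symbol with cycle
$\omega$ of weight $f$, leading from value $c$ to value $c'$. For one of the
signs $\sigma=\pm1$ require $\sigma f>0$, $\sigma(c'-c)>0$ and $f\mid c'-c$.
An edge of $\omega$ that follows a prefix of weight $p$ is taken from the
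values of an arithmetic progression with difference $f$, first term $c+p$ and
last term $c'-f+p$. Nonnegativity and lower-bound tests need only be checked
at these two terms. A test $\tneq(b)$ always succeeds if and only if $b$ is
below both terms, or above both, or $f\nmid b-c-p$. As in~\cite{Lec}, write
the last condition as $\exists r\,(0<r<\sigma f\wedge f\mid b-c-p-r)$.
\end{proof}

Call a counter value \emph{high} if it exceeds $b+n|a|$ whenever $b$ is zero
or the value in a test and $a$ is zero or the value of an update. Every
equality-free path of length at most $n$ is valid from a high value.

\begin{lem}[Infinite computations]\label{lem:lasso}
There is an accepting computation if and only if some reachable configuration
$(q,c)$ satisfies one of the following conditions.
\begin{enumerate}
\item The state $q$ is final and a nonempty computation leads from $(q,c)$ to
itself.
\item The value $c$ is high, $q$ lies on an equality-free simple cycle of
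positive weight, and there are equality-free paths from $q$ to a final state
and back.
\end{enumerate}
\end{lem}

\begin{proof}
Condition~1 is clearly sufficient. Under condition~2, iterate the positive
cycle until the counter is large enough to visit the final state and return
to $q$ with a high value, and repeat.

Conversely, take an accepting computation. If some configuration occurs
infinitely often, then a final state occurs between two of its occurrences and
condition~1 holds. Otherwise the counter tends to infinity. The edges taken
infinitely often then form a strongly connected equality-free graph. This
graph contains a final state and a cycle of positive weight, hence a simple
such cycle. Each of its states is eventually visited with a high value.
\end{proof}

\begin{thm}[Encoding accepting computations]\label{th:encode}
Let $\cC$ have $k$ update parameters, and let $M\geq2$ bound the absolute
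values of its constants, including the initial counter value. There is a
finite computable set of systems such that $\cC$ has an accepting computation
under a valuation if and only if the valuation extends to a solution of one of
them. Their divisor variables are update parameters, and they are the outputs
of a nondeterministic algorithm that runs in time $(nM)^{O(k+1)}$.
\end{thm}

\begin{proof}
Under every valuation, $|\Omega|\leq(2nM+1)(2n+1)^k$. Guess a case of
Lemma~\ref{lem:lasso}, the state $q$, and a shape leading to $q$ within the
resulting bound of Lemma~\ref{lem:nf}. In case~1 guess also an edge followed
by such a shape, leading from $q$ to $q$. In case~2 guess the simple cycle and
check the condition on the graph; positivity of the cycle and highness of $c$
are linear conditions. Apply Lemma~\ref{lem:shape}, require the parameters to
be nonnegative, and guess one side of every disjunction.
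\end{proof}

\section{Small Solutions with Few Divisor Variables}\label{sec:small}

In this section we bound the least solution of a system in terms of the number
of its divisor variables. We first treat \emph{layered} systems, whose
variables can be assigned one block at a time (Lemmas~\ref{lem:prime}
and~\ref{lem:solve}). We then show that a satisfiable system with $k$ divisor
variables can be turned into a layered one with $k+1$ blocks
(Lemma~\ref{lem:layer}). Theorem~\ref{th:small} combines the two parts.

We regard linear polynomials as linear forms by adding a coordinate $w_0$ for
the constant term. A \emph{point} has $w_0=1$ and a \emph{direction} has
$w_0=0$. Spans are over $\Q$. The \emph{height} of an integer form, vector or
system is the largest absolute value of a coefficient. Throughout, $m\geq2$
bounds the number of coordinates and the number of constraints.

For $B\geq2$, a quantity is \emph{$B$-small} if it is at most $B^{m^{O(1)}}$,
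with an absolute implied constant. We use the following standard consequences
of Cramer's rule and the Hermite normal form~\cite{Sch}, for integer data of
height at most $B$. Intersections and annihilators of spans have integer bases
of $B$-small height. A feasible system of linear equations and inequalities
has a rational solution with $B$-small numerators and common denominator. A
nonsingular matrix can be made lower triangular, with positive diagonal, by
right multiplication with a unimodular matrix of $B$-small height.

Suppose that the variables are partitioned into blocks $1,\dots,r$, possibly
empty. Let $U_j$ be the space of forms in $w_0$ and the first $j$ blocks. The
\emph{layer} of a form is the least $j\geq0$ such that it lies in $U_j$. A
system is \emph{layered} if it contains the inequality $f-w_0\geq0$ for every
divisor $f$ and the following hold.
\begin{enumerate}
\item[(L1)] For each $j\geq1$ there is an integer direction $d_j$, supported
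on block $j$, such that $s(d_j)\geq1$ for every inequality $s\geq0$ of
layer~$j$.
\item[(L2)] For each divisor $f$ of layer $j\geq1$ there is a space of forms
$H_f$ with $H_f\cap U_j=\Q f$ that is \emph{closed}: if $f'\mid g$ is a
constraint and $f'\in H_f$, then $g\in H_f$.
\end{enumerate}
Condition (L2) is a block version of the increasing form of
Lipshitz~\cite{Lip}; compare~\cite{DHMP}.

Write $v_p$ for the $p$-adic valuation and $\Z_{(p)}$ for the rationals with
$v_p\geq0$. A point $\eta$ over $\Z_{(p)}$ and an exponent $e$ \emph{settle}
the prime $p$ if $v_p(f(\eta))\leq v_p(g(\eta))$ and $v_p(f(\eta))<e$ for
every constraint $f\mid g$. The same inequalities then hold at every integer
point congruent to $\eta$ modulo $p^e$. Bounds of the following kind appear
in~\cite{LOW,GHW}.

\begin{lem}[Settling one prime]\label{lem:prime}
Suppose that a system of height at most $B$ has a solution at which no divisor
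vanishes. Then every prime $p$ can be settled with
$p^e\leq(pB)^{m^{O(1)}}$.
\end{lem}

\begin{proof}
Let $\mathcal F$ consist of the coordinates, the divisors and the nonzero
dividends. Let $D$ be the largest value of $v_p$ on a nonzero determinant
formed from members of $\mathcal F$, so that $p^D$ is $B$-small. Consider the
points $\eta$ over $\Z_{(p)}$ at which no member of $\mathcal F$ vanishes and
$v_p(f(\eta))\leq v_p(g(\eta))$ for all constraints $f\mid g$. Such points
exist: perturb the given solution by multiples of a large power of $p$. Choose
one for which the sum of the \emph{orders} $v_p(h(\eta))$, $h\in\mathcal F$,
is least. As $w_0$ has order $0$, it suffices to show that consecutive orders
$a<a'$ satisfy $a'-a\leq D+1$.

Suppose that $a'-a\geq D+2$. Choose a basis $b_1,b_2,\dots$ of all forms from
$\mathcal F$ with the largest sum of orders. If $h=\sum c_ib_i$ is in
$\mathcal F$, then $v_p(c_i)\geq-D$. Moreover, if $c_i\neq0$ then the order of
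$b_i$ is at least that of $h$, since $h$ could replace $b_i$ in the basis.
Define $\eta'$ by dividing by $p$ the values of those $b_i$ whose order is at
least $a'$. If $h$ has order at least $a'$, then $h(\eta')=h(\eta)/p$. If $h$
has order at most $a$, then $v_p(h(\eta')-h(\eta))\geq a'-1-D>a$, so its order
is unchanged. All comparisons between orders are therefore preserved, the
coordinates stay in $\Z_{(p)}$, and $w_0$ stays a unit. Rescaling to $w_0=1$
contradicts the choice of $\eta$.
\end{proof}

\begin{lem}[Solving layered systems]\label{lem:solve}
Suppose that a satisfiable layered system with $r\geq1$ blocks and its
directions $d_j$ have height at most $B$. Then the system has a solution of
bit length at most $m^{O(r)}(\log B)^2$.
\end{lem}

\begin{proof}
We may take $H_f$ to be the least closed space containing $f$, which is
spanned by $f$ and some dividends. For a divisor $f$ of layer $j\geq1$, choose
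dividends $h_i$ that together with $f$ form a basis of $H_f$. By (L2), the
coordinates in $U_j$, the $h_i$, and suitable further coordinates $l_i$ form a
basis of all forms. Let $D_f$ be its determinant. Expand each divisor $f'$ as
\begin{equation}\label{eq:expand}
f'=u+\sum_i\alpha_ih_i+\sum_i\beta_il_i\qquad(u\in U_j),
\end{equation}
and put $R_{f,f'}=D_f\,(f(d_j)\,u-u(d_j)\,f)$. This is an integer form in
$U_j$ that vanishes on $d_j$. Since $f(d_j)\geq1$, it is nonzero unless
$u\in\Q f$. Let $\mathcal R$ be the set of the at most $m^2$ nonzero forms
$R_{f,f'}$.

Call a prime \emph{exceptional} if it is at most $m$, or divides a nonzero
coefficient of a divisor, or divides a nonzero integer among the $D_f$,
$f(d_j)$, $D_f\alpha_i$ and $D_f\beta_i$. The product of the exceptional
primes is $B$-small.

\smallskip\noindent\emph{Claim.} Let $y$ assign integers to the first $j$
blocks, let $f$ be a divisor of layer $j$ with $f(y)\neq0$, and let $p$ be a
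non-exceptional prime that divides $f(y)$ but divides no $R_{f,f'}(y)$ with
$R_{f,f'}\neq0$. Then $p$ is settled by an extension of $y$ and the exponent
$v_p(f(y))+1$.

\smallskip
As $D_f$ is a unit in $\Z_{(p)}$, for any integers $a_i,b_i$ there is an
extension $\eta$ of $y$ over $\Z_{(p)}$ with $h_i(\eta)=a_if(y)$ and
$l_i(\eta)=b_i$. Every integer form in $H_f$ is a $\Z_{(p)}$-combination of
$f$ and the $h_i$, so its value at $\eta$ has valuation at least $v_p(f(y))$.
There are three cases for a divisor $f'$ as in~\eqref{eq:expand}.
\begin{itemize}
\item Some $\beta_i\neq0$. Then $f'(\eta)\equiv u(y)+\sum\beta_ib_i\pmod p$.
\item All $\beta_i=0$ and $u\notin\Q f$. Then $f'(\eta)\equiv u(y)\pmod p$,
and this is nonzero because $R_{f,f'}(y)\equiv D_ff(d_j)u(y)\pmod p$.
\item All $\beta_i=0$ and $u=cf$. Then $f'\in H_f$ and
$f'(\eta)=f(y)(c+\sum\alpha_ia_i)$, where $c$ or some $\alpha_i$ is a unit.
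\end{itemize}
Since $p>m$, we can choose the $a_i,b_i$ so that the at most $m$ affine
expressions in the first and third cases are nonzero modulo $p$. Then divisors
outside $H_f$ have valuation $0$ and divisors in $H_f$ have valuation exactly
$v_p(f(y))$. As $H_f$ is closed, the claim follows.

\smallskip
Now settle the exceptional primes by Lemma~\ref{lem:prime}. At any stage let
$(\eta_p,e_p)$ be the pair chosen for a settled prime $p$, and let
$Q=\prod p^{e_p}$. Initially $\log Q\leq m^{O(1)}(\log B)^2$. We assign the
blocks in order, keeping the following invariant. The assigned values agree
with each $\eta_p$ modulo $p^{e_p}$. In the layers assigned so far, all
inequalities hold, no member of $\mathcal R$ vanishes, and all prime factors
of the values of divisors are settled. This is true for layer $0$.

For block $j$, use the Chinese remainder theorem to choose values in
$[0,(m^2+1)Q)$ that have the prescribed residues and at which no member of
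$\mathcal R$ of layer $j$ vanishes. This is possible because $m^2$ hyperplanes
do not cover a grid of side $m^2+1$. Call the resulting assignment $y^0$. Let
$R\neq0$ be the product of the values at $y^0$ of the nonzero forms
$R_{f,f'}$ with $f$ of layer $j$. Put
\[ y=y^0+\mu Qd_j . \]
For each unsettled prime $p\mid R$, choose $\mu$ modulo $p$ so that $p$
divides no $f(y)$ with $f$ a divisor of layer $j$. This is possible since
$p>m$ and $p\nmid Qf(d_j)$. Subject to these congruences, take the least $\mu$
that exceeds the absolute values at $y^0$ of all inequalities and members of
$\mathcal R$ of layer $j$. At $y$ those inequalities hold and those members of
$\mathcal R$ do not vanish. An unsettled prime factor of some $f(y)$ of layer
$j$ does not divide $R$, and $R_{f,f'}(y)=R_{f,f'}(y^0)$, so the claim settles
it. This restores the invariant and multiplies $Q$ by at most
$\prod_f f(y)^2$.

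If $Z$ bounds $B$, $Q$ and the values assigned before this step, then the new
values and the new $Q$ are $Z$-small. After $r$ steps we have a point of the
stated bit length. It satisfies all inequalities, and it satisfies all
divisibilities because every prime factor of a divisor is settled.
\end{proof}

The usual way to reach increasing form eliminates one variable at a time, and
the coefficients may be squared at each elimination. The next lemma instead
eliminates variables in at most $k+1$ rounds, one for each order of magnitude
of the divisors.

\begin{lem}[Layering]\label{lem:layer}
Let $\Phi$ be a satisfiable system of height at most $B$ with $k$ divisor
variables. There are a satisfiable layered system with at most $k+1$ blocks
and $O(m)$ coordinates and constraints, and an integer linear map that sends
its solutions to solutions of $\Phi$. The new system, its directions and the
map have height at most $B^{m^{O((k+1)^3)}}$.
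\end{lem}

\begin{proof}
Fix a solution $w^*$ and write $h^*$ for $h(w^*)$. Replace each constraint
$f\mid g$ with $f^*=0$ by inequalities expressing $f=g=0$. Add the constraints
$w_0\mid w_i$ for all coordinates $w_i$. Change signs so that $f^*\geq1$ for
every divisor $f$, and add the inequality $f-w_0\geq0$. Increase $m$
accordingly. Let $S$ be the set of forms in inequalities, $F$ the set of
divisors, and $X$ the span of $w_0$ and the divisor variables.

The proof uses absolute constants $c'$ and $c$, chosen in this order to
dominate the implied constants in Steps~2--4. Put $a=m^{c(k+1)}$.

\medskip\noindent\emph{Step 1: orders of magnitude.}
List $F$ by increasing value at $w^*$, beginning with $w_0$, and keep the
forms that are not in the span of their predecessors. Let
$1=\rho_0\leq\dots\leq\rho_t$ be their values; here $t\leq k$. By Cramer's
rule there is a $B$-small number $W_0\geq B$ such that every $f\in F$
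satisfies $\rho_i\leq f^*\leq W_0\rho_i$ for some $i$.

Let $X_j(W)$ be the span of the integer forms $h\in X$ of height at most $W$
with $|h^*|\leq W\rho_j$. These spaces grow with $W$, and the sum of their
dimensions is at most $(k+1)^2$. Hence there is $W=W_0^{a^i}$ with
$i\leq(k+1)^2$ such that
\begin{equation}\label{eq:stable}
X_j:=X_j(W)=X_j(W^a)\qquad(0\leq j\leq t).
\end{equation}
We have $w_0\in X_0\subseteq\dots\subseteq X_t$. The \emph{level} of $f\in F$
is the least $j$ with $f\in X_j$. If $\rho_i\leq f^*\leq W_0\rho_i$ then
$f\in X_i$. So the level $j$ exists, and $f^*\geq\rho_j$.

Put $B_{t+1}=W$ and $B_j=B_{j+1}^{m^c}$, so that $B_0\leq W^a$. Let $U_{t+1}$
be the space of all forms and let $E_{t+1}=0$. For $j=t,\dots,0$, Steps~2
and~3 construct spaces
\[ E_{j+1}\subseteq E_j\subseteq U_j\subseteq U_{j+1}, \]
such that $U_j\cap X=X_j$, the forms in $E_j$ vanish at $w^*$, and $E_j$ is
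spanned by integer forms of height at most $B_j$. In Steps~2--4,
\emph{small} means $B_{j+1}$-small, with an implied constant independent of
$c$ and $c'$.

\medskip\noindent\emph{Step 2: the forms that are bounded in terms of $X_j$.}
Let $K$ be the cone of rational vectors $d$ on which $E_{j+1}+X_j$ vanishes
and which satisfy $s(d)\geq0$ for all $s\in S\cap U_{j+1}$. Let $S_j$ be the
set of those $s\in S\cap U_{j+1}$ that vanish on all of $K$, and put
\[ U_j=E_{j+1}+X_j+\spn S_j . \]
This space is spanned by integer forms of height at most $B_{j+1}$. There is
an integer vector $d_{j+1}\in K$ of small height such that
\begin{equation}\label{eq:dir}
U_j\text{ vanishes on }d_{j+1},\qquad
s(d_{j+1})\geq1\text{ for all }s\in (S\cap U_{j+1})\setminus U_j .
\end{equation}

Let $s\in S_j$. By Farkas' lemma, $-s$ is the sum of a nonnegative combination
of members of $S$, a form in $E_{j+1}$, and a combination with small
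coefficients of a basis of $X_j$ taken from the forms that define $X_j(W)$.
Evaluating at $w^*$ shows that $s^*/\rho_j$, which is nonnegative, is small.
By Cramer's rule,
\begin{equation}\label{eq:size}
|h^*|/\rho_j\text{ is small for every integer form }h\in U_j\text{ of small height.}
\end{equation}
Applied to a basis of $U_j\cap X$, this gives $U_j\cap X\subseteq X_j(W^a)$.
So $U_j\cap X=X_j$ by~\eqref{eq:stable}.

\medskip\noindent\emph{Step 3: new equations.}
Put $\Delta=B_{j+1}^{m^{c'}}$. There is a positive integer
$C\leq\Delta^{m^2}$ such that, for every ratio $q=f'^*/f^*$ with $f,f'\in F$
and every integer $1\leq\delta\leq\Delta$,
\begin{equation}\label{eq:C}
\delta Cq\in\Z\quad\Longrightarrow\quad Cq\in\Z .
\end{equation}
Indeed, start with $C=1$ and replace $C$ by $\delta C$ whenever~\eqref{eq:C}
fails. Each ratio causes at most one replacement.

For $f\in F$ of level $j$, let $\Gamma_f$ consist of $f$ and the dividends of
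those constraints $f'\mid g$ for which $Cf'^*/f^*\in\Z$. Let
$G_f=\spn\Gamma_f$. Every integer combination $h$ of $\Gamma_f$ satisfies
$Ch^*/f^*\in\Z$. Choose a basis of $G_f\cap U_j$ that consists of such
combinations and has small height. The height bound does not involve $C$,
because $\Gamma_f$ is a set of forms of $\Phi$.

List all pairs $(f_i,h_i)$ of a divisor of level $j$ and a member of its
basis. Put
\[ r_i=h_i^*/f_i^*,\qquad E_j=E_{j+1}+\spn\{h_i-r_if_i\}_i . \]
Then $Cr_i\in\Z$, and $|r_i|$ is small by~\eqref{eq:size} and
$f_i^*\geq\rho_j$. So the integer forms $C(h_i-r_if_i)$ have height at most
$B_j$. They lie in $U_j$ and vanish at $w^*$, as required.

\medskip\noindent\emph{Step 4: closed spaces.}
When all rounds are complete, put $E=E_0$, so that $E\subseteq U_j$ for all
$j$. Since $G_{w_0}$ contains all forms, $U_0=\Q w_0\oplus E$. For $f\in F$ of
level $j\geq1$ put $H_f=G_f+E$. By Step~3,
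\begin{equation}\label{eq:cap}
H_f\cap U_j=(G_f\cap U_j)+E=\Q f+E .
\end{equation}
We show that $H_f$ is closed. Let $f'\mid g$ be a constraint with
$f'\in H_f$, and let $C,f_i,h_i,r_i$ be those of round $j$.

As $f'\in G_f+U_j$, we can write $\delta_1f'=\gamma+h$, where $\delta_1$ is a
small positive integer, $\gamma$ is an integer combination of $\Gamma_f$, and
$h\in U_j$ is an integer form. Then $h\in H_f\cap U_j$. By~\eqref{eq:cap},
$h-rf\in E$ for $r=h^*/f^*$. Now
\[
E\subseteq U_{j-1}=A+\spn\{h_i-r_if_i\}_i,\qquad\text{where }
A=E_{j+1}+X_{j-1}+\spn S_{j-1}.
\]
Therefore $h\in A+\spn\{h_i\}_i+X$. These three spaces are spanned by integer
forms of small height, whatever $C$ and $S_{j-1}$ are. Hence
\[ \delta_2h=\alpha+\sum_ib_ih_i+\xi \]
with a small positive integer $\delta_2$, a form $\alpha\in A$, integers
$b_i$, and an integer form $\xi\in X$. It follows that
\[
\xi+\sum_ib_ir_if_i-\delta_2rf\;=\;\delta_2(h-rf)-\alpha-\sum_ib_i(h_i-r_if_i).
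\]
The left side is in $X$ and the right side is in $U_{j-1}$, so both are in
$X_{j-1}$. Since $f\notin X_{j-1}$, there is an integer vector $v$ on which
$X_{j-1}$ vanishes and for which $\delta_3=f(v)$ is small and positive.
Evaluating the left side at $v$ gives $C\delta_2\delta_3r\in\Z$. Thus
\[
\delta_1\delta_2\delta_3\,C\,f'^*/f^*=\delta_2\delta_3\,C\,(\gamma^*/f^*+r)\in\Z .
\]
By the choice of $c'$ we have $\delta_1\delta_2\delta_3\leq\Delta$.
So~\eqref{eq:C} yields $Cf'^*/f^*\in\Z$, and $g\in\Gamma_f\subseteq H_f$.

\medskip\noindent\emph{Step 5: new coordinates.}
Form a nonsingular integer matrix of height at most $B_0$ whose rows are a
basis of $E$, then $w_0$, and then successive extensions to bases of
$U_1,\dots,U_{t+1}$. Let $T$ be a unimodular matrix of $B_0$-small height that
makes it lower triangular with positive diagonal. Substitute $w=Ty$ and set
the first $\dim E$ coordinates of $y$ to zero. This parameterises the integer
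vectors on which $E$ vanishes, and $w^*$ is one of them. The form $w_0$
becomes a positive integer multiple of the next coordinate, and the multiple
is $1$ because $w_0^*=1$. The remaining coordinates fall into $t+1$ blocks
such that $U_j/E$ is the space of forms in $w_0$ and the first $j$ blocks.

The layer of a divisor is its level, since $U_j\cap X=X_j$. By~\eqref{eq:dir},
the part of $T^{-1}d_j$ in block $j$ satisfies (L1). By Step~4, the spaces
$H_f/E$ satisfy (L2). All heights are $B_0$-small, and
$B_0\leq W_0^{a^{(k+1)^2+1}}$, which gives the stated bound.
\end{proof}

\begin{thm}[Small solutions]\label{th:small}
A satisfiable system $\Phi$ with $k$ divisor variables, and any number of other
variables, has a solution of bit length at most $|\Phi|^{O((k+1)^3)}$.
\end{thm}

\begin{proof}
We can take $m$ and $\log B$ to be $O(|\Phi|)$. Apply Lemma~\ref{lem:layer},
solve the layered system by Lemma~\ref{lem:solve}, and map the solution back.
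\end{proof}

\section{Model Checking with Parameterised Updates}\label{sec:mc}

We now combine the encoding of Section~\ref{sec:paths} with the bound of
Section~\ref{sec:small}. The product with a formula makes the automaton
exponentially larger, but it adds no update parameters, and hence no divisor
variables.

\begin{thm}[Complexity of model checking]\label{th:mc}
Model checking flat Freeze LTL on 1-CA with parameterised updates and tests is
NEXPTIME-complete. The same holds for LTL.
\end{thm}

\begin{proof}
Let $N$ be the size of the input. The automaton of Lemma~\ref{lem:product} has
$n,M\leq2^{N^{O(1)}}$ and $k\leq N$. Guess one of the systems of
Theorem~\ref{th:encode}. It has size $2^{N^{O(1)}}$ and at most $N$ divisor
variables. By Theorem~\ref{th:small}, if it is satisfiable then it has a
solution of bit length $2^{N^{O(1)}}$. Guess such a solution and check it.

For the lower bound, satisfiability in existential Presburger arithmetic with
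divisibility is NEXPTIME-hard~\cite{BCP} and reduces in polynomial time to
reachability~\cite{HKOW}. Reachability reduces to LTL model checking by adding
an equality test that leads to a new state with a loop.
\end{proof}

\begin{cor}[Fixed number of update parameters]\label{cor:np}
For each fixed $k$, reachability is NP-complete for 1-CA that have at most $k$
update parameters and whose only tests are equality tests.
\end{cor}

\begin{proof}
Hardness holds without parameters~\cite{HKOW}. For membership, by
Lemma~\ref{lem:shape} and Theorem~\ref{th:small} it suffices to find a folded
path of polynomial length. A shortest computation takes each equality test at
most once, so we may consider a stretch without tests.

Mark the first and last visit to each state in the stretch. Delete simple
cycles between consecutive marks for as long as possible; at most $2n^2$ edges
survive. Discard deleted cycles of weight zero. Rotate each positive one so
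that its prefixes have nonnegative weight, and reinsert it at the first visit
to its new starting state. Rotate each negative one so that its suffixes have
nonpositive weight, and reinsert it at the last visit to its new starting
state, after any positive cycles placed there. Positive cycles have moved
earlier and negative ones later, so every surviving edge is taken with a
counter value at least as large as before. By the choice of rotations, the
whole path is valid.

A nonnegative integer combination of vectors in $\Z^d$ with entries bounded by
$A$ is such a combination of at most $2d\log_2(4dA)$ of them~\cite{ES}. Apply
this to the cycles of each sign at each position, viewing their weights as
coefficient vectors in $\Z^{k+1}$. Only polynomially many distinct cycles
remain.
\end{proof}

\section{Synthesis with Parameterised Updates}\label{sec:synth}

This section determines how many update parameters synthesis can tolerate.
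Decidability for one is a direct consequence of the encoding. For two we show
that safety can enforce congruences between test parameters
(Lemma~\ref{lem:cong}) and then a restricted multiplication
(Lemma~\ref{lem:mult}). This is enough to encode Diophantine equations.

\begin{thm}[One update parameter]\label{th:one}
Synthesis is decidable for flat sentences and 1-CA with at most one update
parameter and any number of test parameters.
\end{thm}

\begin{proof}
Let $t$ be the update parameter. By Lemma~\ref{lem:product} and
Theorem~\ref{th:encode}, the unsafe valuations are defined by a computable
existential formula whose divisibilities have the form $at+b\mid g$. Such an
atom is equivalent to $\exists y\,(a\cdot ty+by=g)$. The statement that some
values of the test parameters make the valuation safe is therefore a formula
of one-parametric Presburger arithmetic, and one can decide whether it holds
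for some $t\in\N$.
\end{proof}

For the rest of the section there are two update parameters, $x$ and $u$. A
\emph{term} is a linear polynomial in $x$ and $u$ with integer coefficients.
We add a term to the counter by a path that performs its additions before its
subtractions. Such a path is valid exactly when its final value is
nonnegative. Write $\langle f_1,\dots,f_r\rangle$ for the set of nonnegative
integer combinations of $f_1,\dots,f_r$.

Our automaton is a union of \emph{gadgets}. Each leads from the initial state,
with counter value $0$, to an error state that has a loop $\add(0)$. A
valuation is safe if no gadget can be traversed. A gadget \emph{enforces} a
condition if it can be traversed exactly when the condition fails. We use two
kinds. In both, $z$ and $z'$ are test parameters or $0$, the terms $f,f_i$ are
assumed to have positive values, and $g$ is any term.
\begin{enumerate}
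\item[(G1)] Add $1$ repeatedly and test $\teq(z)$. For each $i$ in turn, add
$f_i$ repeatedly. Add $g$ and test $\teq(z')$. This enforces
$z'-z-g\notin\langle f_1,\dots,f_r\rangle$. With $r=1$ and $f_1=1$ it enforces
$z'<z+g$.
\item[(G2)] Add $f-2$, subtract $1$ repeatedly, and add $1$. The possible
values are now $1,\dots,f-1$. Add $f$ repeatedly and test $\teq(z)$. This
enforces $f\mid z$.
\end{enumerate}

Put $Y=20u$ and enforce $1\leq x\leq u$. This makes all later terms $f,f_i$
positive. For a test parameter $L$, enforce $L\geq1$, $2Y\mid L$ and
$Y-1\mid L$. As $2Y$ and $Y-1$ are coprime, this implies $L\geq2Y(Y-1)$, and
it allows equality. A test parameter is \emph{low} if we enforce that it is at
most $u$.

\begin{lem}[Congruences from non-membership]\label{lem:cong}
Let $Y\geq20$, $Y\leq f\leq1.1\,Y$ and $\delta\geq2Y^2-3Y$ be integers. Then
$\delta-(3f+\varepsilon)\notin\langle f,3f+\varepsilon\rangle$ holds for both
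$\varepsilon=\pm1$ if and only if $\delta=\alpha f$ for an integer
$\alpha\leq3f-2$.
\end{lem}

\begin{proof}
The excluded values of $\delta$ are those of the form $\beta f\pm\gamma$ with
integers $\gamma\geq1$ and $\beta\geq3\gamma$. The hypotheses give
$\delta\geq f(3f+1)/2$. If $f\nmid\delta$, let $\beta f$ be a nearest multiple
of $f$. Then $1\leq\gamma\leq f/2$ and $\beta\geq3f/2$, so $\delta$ is
excluded. If $\delta=\alpha f$, the candidates are $\gamma=if$ and
$\beta=\alpha\pm i$ with $i\geq1$. One of them has $\beta\geq3\gamma$ if and
only if $\alpha+1\geq3f$.
\end{proof}

Let $w\geq L$ be a test parameter, let $f$ be a term with value in
$[Y,1.1\,Y]$, and let $s\leq Y$ be a low parameter, a term, or a sum of the
two. By Lemma~\ref{lem:cong}, two gadgets (G1) enforce that $w-s$ is a
multiple of $f$ and is at most $f(3f-2)$. We write $[w\equiv s\bmod f]$ for
this condition.

\begin{lem}[Multiplication modulo $f$]\label{lem:mult}
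Let $c\in\{1,x\}$ and $f\in\{Y,Y+1\}$, and let each of $a,b,d$ be a low
parameter or $0$. There are gadgets with two fresh test parameters $w,w'$ such
that every safe valuation satisfies
\[ d\equiv a+bc\pmod f . \]
Conversely, if this congruence and the conditions enforced above hold with
$L=2Y(Y-1)$, then $w,w'$ can be chosen so that none of these gadgets can be
traversed.
\end{lem}

\begin{proof}
Put $g=f+c$. The values of $f$, $g-1$ and $g$ lie in $[Y,1.1\,Y]$. Enforce
$L\leq w'\leq w\leq w'+u$ and
\[
[w'\equiv0\bmod g],\quad [w'\equiv b+2-2c\bmod (g-1)],\quad
[w\equiv a\bmod g],\quad [w\equiv d\bmod f].
\]
In a safe valuation $w'=\beta g$ for an integer $\beta$. Since
$f\equiv1-c\pmod{g-1}$, the second condition gives
$\beta\equiv2f+b\pmod{g-1}$. From $w'\geq L$ we get
$\beta>1.7\,Y>2f+b-(g-1)$. The last condition gives $w'\leq w<3f^2$, so
$\beta<3f\leq2f+b+(g-1)$. Hence $\beta=2f+b$. The numbers $w-w'$ and $a$ are
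congruent modulo $g$ and lie in $[0,u]$, so they are equal. Thus
\[ d\equiv w=(2f+b)(f+c)+a\equiv a+bc\pmod f . \]

Conversely, take $w'=(2f+b)g\geq L$ and $w=w'+a$. All four congruences hold.
The four differences are at most $2.15\,Y\cdot1.1\,Y+3u\leq Y(3Y-2)$, so the
size bounds hold as well.
\end{proof}

\begin{thm}[Undecidability of synthesis]\label{th:undec}
Safety synthesis is undecidable for 1-CA with two update parameters whose only
tests are equality tests. This holds even if every state lies on at most one
simple cycle.
\end{thm}

\begin{proof}
Lemma~\ref{lem:mult} lets us impose the following equations between low
parameters:
\begin{equation}\label{eq:prims}
d=a+b,\qquad d=a+bx,\qquad bx=qY .
\end{equation}
For the first two, impose the corresponding congruence modulo both $Y$ and
$Y+1$. For the third, impose $0\equiv bx\pmod Y$ and
$0\equiv q+bx\pmod{Y+1}$. In each case the two congruences say that the
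difference of the two sides is a multiple of $Y(Y+1)$. This difference is less
than $Y(Y+1)$ in absolute value, so the congruences are equivalent to the
equation. Using (G1) we can also make low parameters equal to $1$ and to $x$,
and hence, by~\eqref{eq:prims}, make one equal to $x^2$.

By Matiyasevich's theorem~\cite{Mat}, it is undecidable whether a finite set
of equations of the forms $v_i=1$, $v_l=v_i+v_j$ and $v_l=v_iv_j$ has a
solution $v_0,\dots,v_{n-1}\in\N$. Given such a set, introduce low parameters
$v_i$, $p_{ij}$, $P$ and $P_j$ for $0\leq i,j<n$. Impose $v_i<x$,
$p_{ij}<x^2$, and
\begin{align*}
Px&=Y, & P&=x^{2n}+\sum_{i<n}v_i\,x^{2i},\\
P_jx&=v_jY, & P_j&=v_j\,x^{2n}+\sum_{i<n}p_{ij}\,x^{2i}.
\end{align*}
The two equations on the right are broken into steps of the
form~\eqref{eq:prims} by Horner's rule, with low parameters for the
intermediate values. Finally, impose the given equations with each product
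$v_iv_j$ replaced by $p_{ij}$.

In a safe valuation, the equations on the left give $P_j=v_jP$. Therefore
$\sum_ip_{ij}x^{2i}=\sum_iv_iv_jx^{2i}$. All the numbers $p_{ij}$ and $v_iv_j$
are less than $x^2$, so $p_{ij}=v_iv_j$ by uniqueness of digits. The $v_i$
thus solve the given equations.

Conversely, take a solution. Let $x$ be a positive multiple of $20$ with
$x\geq20v_i$ for all $i$. Put $p_{ij}=v_iv_j$, define $P$ and $P_j$ by the
equations on the right, and put $u=Px/20$ and $L=2Y(Y-1)$. Then $Y=Px$ and
$P_j=v_jP$. Every low parameter is at most $P$ or some $P_j$, and these are at
most $u$. All imposed conditions hold, so by Lemma~\ref{lem:mult} the
valuation extends to a safe one. Placing the loops of each gadget at different
states gives the last assertion.
\end{proof}

\begin{rem}[The earlier decidability claim]
The automata above belong to the model of~\cite{PR}, so
Theorem~\ref{th:undec} contradicts the decidability of safety and LTL
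synthesis stated there. The proof in~\cite{PR} translates reachability into a
fragment of arithmetic with divisibility, shown there to be decidable, in
which existentially quantified variables obey no linear constraint other than
nonnegativity. Our theorem implies that no such translation exists. Note that
already~\eqref{eq:intro} uses the linear constraint $z_1+z_2=z$. The results
of~\cite{PR} for automata without parameterised updates are not affected.
\end{rem}

\section{Conclusion}

Parameterised updates affect the two verification problems very differently.
They leave the complexity of model checking flat Freeze LTL unchanged at
NEXPTIME, and they make synthesis undecidable as soon as there are two update
parameters. Replacing $\teq(z)$ by the sequence $\add(-z),\teq(0),\add(z)$
shows that, with no bound on the number of update parameters, zero tests
suffice for undecidability.

Some quantitative questions remain. We have not optimised the cubic exponent
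in Theorem~\ref{th:small}, and we do not know whether it can be made linear.
Theorem~\ref{th:one} establishes decidability only, and the exact complexity
of synthesis with one update parameter is left open. Finally, our reduction
uses many test parameters. We do not know the least total number of parameters
for which synthesis is undecidable.

\end{document}
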